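\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\EMBED}[2]{\textup{EMBED}$_{#1\to#2}$}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\title{A short proof of the hardness of embedding\\
simplicial complexes in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem \EMBED kd asks whether a given finite simplicial complex of
dimension at most $k$ has a piecewise linear embedding in $\R^d$.
Matou\v{s}ek, Tancer, and Wagner proved that it is NP-hard whenever
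$d\ge4$ and $d\ge k\ge(2d-2)/3$.

We give a short, self-contained proof that treats all these dimensions at
once. A 3-CNF formula is encoded by a subcomplex of a product of two
complexes, to which copies of one fixed complex are glued. For a
satisfiable formula we write down an embedding in coordinates. For an
unsatisfiable one we exclude even topological embeddings, using the
Borsuk--Ulam theorem, one cup product, and linear algebra.
\end{abstract}

\section{Introduction}\label{s:intro}

How hard is it to decide whether a simplicial complex fits into $\R^d$?
For fixed $k$ and $d$, the input of the problem \EMBED kd is a finite
simplicial complex of dimension at most $k$, and the task is to decide
whether it has a piecewise linear (PL) embedding in $\R^d$. For $k=1$ and
$d=2$ this is planarity testing.

\heading{Hardness. } We give a new proof of the main result
of~\cite{MTW}.

\begin{theorem}[Matou\v{s}ek, Tancer, and Wagner]\label{t:main}
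If $d\ge4$ and $d\ge k\ge(2d-2)/3$, then \EMBED kd is \textup{NP}-hard.
\end{theorem}

An instance for one value of $k$ is also an instance for every larger
value. Since 3-SAT is NP-hard, it is thus enough to prove the following.

\begin{theorem}\label{t:red}
Fix $d\ge4$ and let $k=\lceil(2d-2)/3\rceil$. From a 3-CNF formula $\Phi$
one can compute, in polynomial time, a $k$-dimensional simplicial complex
$K$ with the following properties.
\begin{enumerate}
\item[\rm(i)] If $\Phi$ is unsatisfiable, then $K$ has no topological
embedding in $\R^d$.
\item[\rm(ii)] If $\Phi$ is satisfiable, then $K$ has a PL embedding in
$\R^d$.
\end{enumerate}
\end{theorem}

\heading{Earlier proofs. } The reduction in \cite{MTW} is built on examples
of Segal and Spie\.z \cite{SS}, Freedman, Krushkal, and Teichner
\cite{FKT}, and Segal, Skopenkov, and Spie\.z \cite{SSS}. Each clause is
represented by a complex that forces one of three pairs of spheres to link.
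Each pair of contradictory literals is represented by a squeezed torus,
which prevents the two corresponding pairs from being linked
simultaneously. The analysis of the torus relies on a theorem of Stallings
on lower central series in some dimensions, and on Whitehead products and
an unknotting theorem in the others. To embed the complex of a satisfiable
formula, one reserves a folded neighborhood for each torus, connects its
parts by a ribbon, and constructs the torus inside it.

The closest later work is that of Skopenkov and Tancer \cite{ST}, who
proved hardness of \emph{almost} embeddability for $d=3k/2+1$. They use
ordinary tori, and they simplify the nonembeddability argument by means of
a van Kampen parity count and the triple intersection argument of
Avvakumov, Mabillard, Skopenkov, and Wagner \cite{AMSW}. Alkin \cite{Alkin}
studies the extension to other dimensions. For satisfiable formulas, both
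\cite{ST} and \cite{Alkin} rely on the embedding constructed in \cite{MTW}.

\heading{The present proof. } We keep the plan of \cite{MTW}: forced
linking makes choices, and tori forbid pairs of choices. Three changes make
the proof short.

First, we represent the clauses by a complex $X$ and the variables by a
complex $Y$, both of which can be drawn in $\R^n$ for some $n\le d/2$. All
the tori are subcomplexes of $X\times Y$, and so they are embedded together
by a product map. This removes the neighborhoods, the ribbons, and the
construction of the individual tori.

Second, linking is separated from choosing. Every clause and every variable
receives just one pair of spheres that must link. The complex that forces
this has an embedding given by a one-line formula.

Third, a torus is used only to show that two homology classes are linearly
dependent. A satisfying assignment is then read off by exchanging vectors
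in a linearly independent set, and we never need to know which spheres are
unlinked from the chosen ones.

The proof uses no general position argument and no distinction of cases by
dimension. Its only external ingredients are textbook facts, recalled in
Section~\ref{s:prelim}. Unlike \cite{ST}, we make no claim about almost
embeddings.

\heading{Related work. } The two topological obstructions below are
versions of known ones. Lemma~\ref{l:link}(i) is a variant of
\cite[Lemma~1.4]{SS}, which goes back to van Kampen \cite{vK}. We prove it
by the Borsuk--Ulam method of Flores, Sarkaria, and Bier (see
\cite[Chapter~5]{Mat}), with a distance function as an extra coordinate, as
in Blagojevi\'c, Frick, and Ziegler \cite{BFZ}. Karasev and Skopenkov
\cite{KS} study the Segal--Spie\.z complex through Bier's sphere and the
degree of the Gauss map. Lemma~\ref{l:torus} is a form of the Borromean
rings lemma of \cite{FKT,SSS}, and its proof is the cohomological
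counterpart of the triple intersection count in \cite{AMSW}. Products in
cohomology were used as obstructions to embedding $2$-complexes in $\R^4$
by Krushkal \cite{Kru}.

The case $d=3$, which Theorem~\ref{t:main} does not cover, was shown to be
NP-hard by de Mesmay, Rieck, Sedgwick, and Tancer \cite{dMRST} with
different methods.

\section{Preliminaries}\label{s:prelim}

\heading{Complexes and embeddings. } All complexes are finite. We use the
same symbol for a complex and its polyhedron, and for a simplex and its
vertex set. We write $\bd\sigma$ for the boundary of $\sigma$ and $*$ for
the join. The \emph{support} of a point is the smallest simplex containing
it. An \emph{embedding} is an injective continuous map, and it is \emph{PL}
if it is linear on each simplex of some subdivision. Products of PL maps
are PL.

\heading{Facts from topology. } Homology and cohomology have rational
coefficients. Besides the Tietze extension theorem, the homotopy extension
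property of polyhedral pairs, and the K\"unneth formula, we need three
theorems.
\begin{itemize}
\item \emph{The Borsuk--Ulam theorem} \cite[Theorem~2.1.1]{Mat}. Every
continuous map $g\colon S^r\to\R^r$ that is odd, i.e., satisfies
$g(-z)=-g(z)$, has a zero.
\item \emph{Hopf's theorem} \cite[\S7]{Mil}. A map of degree $0$ from a
closed connected oriented smooth $r$-manifold to $S^r$ is homotopic to a
constant map.
\item \emph{Alexander duality} \cite[Section~3.3]{Hat}. If $P\subset\R^d$
is homeomorphic to a compact polyhedron and $1\le j\le d-2$, then
$H^j(\R^d\setminus P)\cong H_{d-j-1}(P)$.\footnote{This is the usual
statement for $S^d$, applied to $P\cup\{\infty\}$.}
\end{itemize}

\heading{Parameters. } From now on $d\ge4$ is fixed, and
\[
\ell:=\lfloor(d-1)/3\rfloor,\qquad n:=\ell+1,\qquad
k:=d-n=\lceil(2d-2)/3\rceil .
\]
Then $\ell\ge1$, $k\ge2\ell\ge n$, and $d=k+\ell+1$. The reader may keep in
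mind the case $d=4$, where $\ell=1$ and $n=k=2$.

\section{NP-hardness: Proof of Theorem~\ref{t:red}}\label{s:hard}

We describe three gadgets and then assemble them.

\subsection{The linking gadget}

Let $A$ and $B$ be disjoint sets with $|A|=\ell+2$ and $|B|=k+2$. Their
union $V$ has $d+3$ elements. The \emph{linking gadget} is the
$k$-dimensional complex
\[
G:=\{\sigma\subseteq V:\ |\sigma|\le k+1,\ A\not\subseteq\sigma\}.
\]
For $d=4$, this is the $2$-skeleton of a $6$-simplex with one triangle
removed.

The complex $G$ contains the $\ell$-sphere $\bd A$ and the $k$-sphere
$S:=\bd B$. Fix a vertex $q\in B$. Since $n\le k$, the cone $D:=q*\bd A$ is
also a subcomplex of $G$. We regard it as an $n$-simplex subdivided from
its center $q$. Thus $\bd D=\bd A$ and $D\cap S=\{q\}$.

\begin{lemma}\label{l:link}\
\begin{enumerate}
\item[\rm(i)] For every embedding $f\colon G\to\R^d$, the sphere $f(\bd D)$
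represents a nonzero class in $H_\ell(\R^d\setminus f(S))$.
\item[\rm(ii)] Let $D$ be PL embedded in $\R^n$, and let
$p\in\R^n\setminus D$. Let $Z\subset\R^n$ be compact and disjoint from
$D\cup\{p\}$, and let $W\subset\R^k$ be bounded. Then the embedding of $D$
in $\R^n\times\{0\}$ extends to a PL embedding of $G$ in $\R^n\times\R^k$
whose image
\begin{enumerate}
\item[\rm(a)] lies in $\conv(D\cup\{p\})\times\R^k$,
\item[\rm(b)] meets $\R^n\times\{0\}$ only in $(D\cup\{p\})\times\{0\}$, and
\item[\rm(c)] misses $Z\times W$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of (i)]
Let $F:=G\cup\{A\}$, realized in the standard simplex of $\R^V$. We first
observe that
\begin{equation}\label{e:dual}
\text{of any two disjoint subsets of $V$, at least one belongs to $F$.}
\end{equation}
Indeed, a set not in $F$ either has at least $k+2$ elements or properly
contains $A$, and in both cases it has at least $\ell+3$ elements. Two
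disjoint sets cannot both contain $A$. So two disjoint sets not in $F$
would have at least $(k+2)+(\ell+3)>|V|$ elements together.

For points $u,u'\in G$ with disjoint supports, let
\[
\gamma(u,u'):=\frac{f(u)-f(u')}{\|f(u)-f(u')\|}\in S^{d-1}.
\]
Suppose that the class of $f(\bd A)$ is zero. On the $(d-1)$-manifold
$\bd A\times S$, the map $\gamma$ factors through the map
$f\times\mathrm{id}$ into $(\R^d\setminus f(S))\times S$. The latter sends
the fundamental class to $[f(\bd A)]\times[S]=0$. Hence $\gamma$ has degree
$0$ on $\bd A\times S$. By Hopf's theorem and the homotopy extension
property, it extends from $\bd A\times S$ to a map $A\times S\to S^{d-1}$.
We also extend it to $S\times A$, by the rule
$\gamma(u',u)=-\gamma(u,u')$. The simplices of $F$ disjoint from $A$ are
exactly those of $S$. So $\gamma$ is now defined and continuous on all
pairs of points of $F$ with disjoint supports, and it obeys this rule
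everywhere.

Consider the $(d+1)$-sphere
\[
\Sigma:=\Bigl\{z\in\R^V:\ \sum_{v\in V}z_v=0,\ \sum_{v\in V}|z_v|=2\Bigr\}.
\]
The positive and negative parts $z^+,z^-$ of a vector $z=z^+-z^-\in\Sigma$
are points of the standard simplex with disjoint supports. On the closed
set $\Sigma_0:=\{z\in\Sigma: z^+,z^-\in F\}$ we have the odd map
$g(z):=\gamma(z^+,z^-)$. We extend it to a map $g\colon\Sigma\to\R^d$ by
Tietze's theorem, and we make the extension odd by replacing it with
$(g(z)-g(-z))/2$. By the Borsuk--Ulam theorem, the odd map
\[
\Sigma\to\R^{d+1},\qquad
z\mapsto\bigl(g(z),\ \dist(z^+,F)-\dist(z^-,F)\bigr)
\]
has a zero $z$. By \eqref{e:dual}, one of the two distances vanishes, and
hence both do. But then $z\in\Sigma_0$ and $\|g(z)\|=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\tau:=B\setminus\{q\}$. This is a $k$-simplex, so no other simplex of
$G$ contains it. Hence $G\subseteq\tau\cup(D*\bd\tau)$, and we embed this
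larger complex.

Realize $\tau$ as a simplex in $\R^k$ with $0$ in its interior. Map $\tau$
by $y\mapsto(p,y)$. For $u\in D$, $y\in\bd\tau$, and $s\in[0,1]$, map the
point of $D*\bd\tau$ with parameter $s$ on the segment from $u$ to $y$ to
\begin{equation}\label{e:join}
\bigl((1-s)u+sp,\ sy\bigr).
\end{equation}
The two maps agree on $\bd\tau$. The second one is the join of two PL maps,
so it is PL.

The second component of \eqref{e:join} determines $s$, and for $s>0$ it
also determines $y$. For $s<1$, the first component then determines $u$,
and it differs from $p$ because $u\ne p$. So we have an embedding, and (a)
and (b) are visible from the formulas.

For (c), compactness gives an $\eps>0$ such that $(1-s)u+sp\notin Z$ for
all $u\in D$ and $s<\eps$. Take $\tau$ so large that $W$ lies in the
interior of $\eps\tau$. Then $sy\notin W$ for $s\ge\eps$, and so no point
\eqref{e:join} is in $Z\times W$. The image of $\tau$ misses $Z\times W$
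since $p\notin Z$.
\end{proof}

\subsection{The choice gadget}

Let $\Delta$ be an $(n+1)$-simplex with a distinguished vertex $o$. We call
the facet $\rho$ opposite to $o$ the \emph{base}, and the other $n+1\ge3$
facets the \emph{openings}. The \emph{choice gadget} is $\bd\Delta$ with
the interiors of all openings removed. For $d=4$, it is the graph $K_4$
with one triangle filled in.

The boundary of each opening is an $\ell$-sphere through $o$. The identity
$\bd\bd\Delta=0$ gives the following relation among $\ell$-cycles of the
gadget:
\begin{equation}\label{e:sum}
\bd\rho=\sum_{\omega\ \mathrm{an\ opening}}\pm\,\bd\omega .
\end{equation}
In the interior of $\rho$ we fix a smaller concentric copy of $\rho$,
called the \emph{core}. A linking gadget will later be glued there.

The next lemma says that if we select one opening in each of several
gadgets, then all the other openings can be kept in the unit cube
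$N:=[0,1]^n$ while the cores are moved far away.

\begin{lemma}\label{l:draw}
Let $X$ consist of finitely many choice gadgets glued together at $o$, and
let $D_i$ be the core of the $i$th gadget. Select one opening in each
gadget, and let $R\ge1$. Then there are a PL embedding of $X$ in $\R^n$,
with $o$ at the origin, and points $p_i\in\R^n\setminus X$ such that
\begin{enumerate}
\item[\rm(a)] the boundary of every unselected opening lies in $N$, and
\item[\rm(b)] the sets $C_i:=\conv(D_i\cup\{p_i\})$ are pairwise disjoint
and miss $[-R,R]^n$.
\end{enumerate}
\end{lemma}

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[dotted] (0,0) rectangle (3,3);
\node at (2.6,0.4) {$N$};
\foreach \a/\i in {0.8/1,2.3/2}{
  \filldraw[fill=black!12] ({\a-0.6},3) -- ({\a+0.6},3) -- (\a,5.2) -- cycle;
  \fill[black!55] ({\a-0.17},3.8) -- ({\a+0.17},3.8) -- (\a,4.4) -- cycle;
  \draw (0,0) -- ({\a-0.6},3);
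  \draw (0,0) -- (\a,3);
  \draw (0,0) -- ({\a+0.6},3);
  \fill (\a,3) circle (1.6pt) node[above] {\small $v$};
  \fill (\a,5.2) circle (1.6pt) node[right] {\small $w$};
  \fill (\a,5.9) circle (1.6pt) node[right] {\small $p_{\i}$};
}
\fill (0,0) circle (1.6pt) node[left] {$o$};
\end{tikzpicture}
\caption{Two choice gadgets in the plane (schematically). The bases are
shaded and the cores are dark. The outline of each gadget is the boundary
of its selected opening.}
\label{f:draw}
\end{figure}

\begin{proof}
See Fig.~\ref{f:draw}. Choose pairwise disjoint $\ell$-simplices
$\varphi_i$, one for each gadget, in the top facet $[0,1]^\ell\times\{1\}$
of $N$. Let $v_i$ be the barycenter of $\varphi_i$, let
$e:=(0,\ldots,0,1)$, and let $L>0$ be a parameter.

In the $i$th gadget, let $o*\varphi$ be the selected opening, and write the
base as $\rho=v*\varphi$. We subdivide the $\ell$-simplex $\varphi$ from
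its barycenter $w$, so that $\rho=w*v*\bd\varphi$. The unselected openings
are the facets of $\Delta$ containing the edge $ov$, and their union is
$o*v*\bd\varphi$. The gadget is contained in the union of these two balls.

Send the vertices of $\varphi$ to those of $\varphi_i$, send
\[
o\mapsto0,\qquad v\mapsto v_i,\qquad w\mapsto v_i+Le,
\]
and extend linearly. Then $v*\bd\varphi$ is mapped homeomorphically onto
$\varphi_i$, and the two balls are mapped homeomorphically onto two
pyramids on opposite sides of $\varphi_i$. The lower pyramid has apex $0$
and lies in $N$. The upper one, the image of $\rho$, lies in the prism
$\varphi_i+[0,\infty)e$. The pyramids of different gadgets meet only at
$0$. So we have embedded $X$, and (a) holds.

The barycentric coordinate of $w$ is positive in the interior of $\rho$.
Hence it is at least some $c\in(0,1]$ on all the cores, with $c$
independent of $L$. Put $p_i:=v_i+2Le$, which is higher than all of $X$.
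Both $D_i$ and $p_i$ lie in the convex set $\varphi_i+[cL,\infty)e$, and so
(b) holds for $L=R/c$.
\end{proof}

\subsection{The conflict gadget}

The \emph{conflict gadget} is the torus $T:=S^\ell\times S^\ell$. Fix a
point $o\in S^\ell$, and let $a,b\in H_\ell(T)$ be the classes of
$S^\ell\times\{o\}$ and $\{o\}\times S^\ell$.

\begin{lemma}\label{l:torus}
Let $U$ be the complement of finitely many pairwise disjoint embedded
$k$-spheres in $\R^d$. For every continuous map $f\colon T\to U$, the
classes $f_*a$ and $f_*b$ are linearly dependent in $H_\ell(U)$.
\end{lemma}

\begin{proof}
By Alexander duality, $H^{2\ell}(U)$ is isomorphic to the homology of the
union of the spheres in dimension $d-2\ell-1=k-\ell$. This group is zero,
since $0<k-\ell<k$.

If $f_*a$ and $f_*b$ were independent, there would be classes
$\alpha,\beta\in H^\ell(U)$ such that $f^*\alpha,f^*\beta$ is the basis of
$H^\ell(T)$ dual to $a,b$. By the K\"unneth formula,
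$f^*\alpha\smile f^*\beta\ne0$. This is impossible, because
$\alpha\smile\beta\in H^{2\ell}(U)=0$.
\end{proof}

\subsection{The reduction}

Let $\Phi$ be a 3-CNF formula. For each clause we take a choice gadget and
label its openings with the literals of the clause, using each literal at
least once. We glue these gadgets together at $o$ and call the result $X$.
For each variable $x$ we take a choice gadget and label its openings with
$x$ and $\overline x$, using both labels. We glue these gadgets together at
$o$ and call the result $Y$.

An opening $\omega$ of $X$ and an opening $\psi$ of $Y$ \emph{conflict} if
the label of one is the negation of the label of the other. A
\emph{selection} consists of one opening from each gadget of $X$ and of
$Y$. It is \emph{good} if no two of its openings conflict.

\begin{obs}\label{o:sat}
The formula $\Phi$ is satisfiable if and only if there is a good selection.
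\end{obs}

\begin{proof}
Given a satisfying assignment, select an opening with a true label in each
gadget. Given a good selection, declare the labels selected in $Y$ to be
true. Then no label selected in $X$ is false.
\end{proof}

We identify $X$ with $X\times\{o\}$ and $Y$ with $\{o\}\times Y$, and we
define
\[
K_0:=X\ \cup\ Y\ \cup
\bigcup_{\omega,\psi\ \mathrm{conflict}}\bd\omega\times\bd\psi
\quad\subseteq\ X\times Y.
\]
Each $\bd\omega\times\bd\psi$ is a conflict gadget, with $a$ and $b$
represented by $\bd\omega\subset X$ and $\bd\psi\subset Y$. Different
conflict gadgets may overlap, which does no harm.

Number all the choice gadgets of $X$ and $Y$ by $1,\ldots,m$, and let
$\rho_i$ and $D_i$ be the base and the core of the $i$th one. The complex
$K$ is obtained from $K_0$ by attaching, for each $i$, a new copy $G_i$ of
$G$, whose simplex $D$ is identified linearly with $D_i$. Let
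$S_i\subset G_i$ be the copy of $S$. It meets $K_0$ only in the center of
$D_i$.

The dimension of $K$ is $\max(k,n,2\ell)=k$. If we cut the part of each
base outside its core into $n+1$ frusta, then $K$ becomes a complex of
$O(m^2)$ convex cells, each of them a simplex, a frustum, or a product of
two simplices. Its barycentric subdivision is a simplicial complex, and it
can be computed in polynomial time since $d$ is fixed.

\heading{Nonembeddability for unsatisfiable formulas. }
Suppose that $K$ is topologically embedded in $\R^d$, and identify it with
its image. We will find a good selection.

Let $U:=\R^d\setminus(S_1\cup\cdots\cup S_m)$. This set contains the
boundaries of all bases and openings, as well as all conflict gadgets. We
claim that
\[
[\bd\rho_1],\ldots,[\bd\rho_m]\in H_\ell(U)
\]
are linearly independent. To see this, map them to
$H_\ell(\R^d\setminus S_i)$. For $j\ne i$, the image of $[\bd\rho_j]$ is
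zero, since $\rho_j$ misses $S_i$. The image of $[\bd\rho_i]$ is nonzero by
Lemma~\ref{l:link}(i), since $\bd\rho_i$ and $\bd D_i$ are homologous
within $\rho_i\setminus S_i$. So the $i$th coefficient of every linear
relation vanishes, and the claim follows.

Now we replace these classes one at a time, keeping the list independent.
At step $i$, the class $[\bd\rho_i]$ is not in the span of the other $m-1$
classes on the current list. By \eqref{e:sum}, the same is true of
$[\bd\omega_i]$ for some opening $\omega_i$ of the $i$th gadget, and we
replace $[\bd\rho_i]$ with $[\bd\omega_i]$.

We end with a selection $\omega_1,\ldots,\omega_m$ whose boundaries are
linearly independent in $H_\ell(U)$. By Lemma~\ref{l:torus}, no two of
these openings conflict. So $\Phi$ is satisfiable by
Observation~\ref{o:sat}, which proves Theorem~\ref{t:red}(i).

\heading{Embedding for satisfiable formulas. }
Fix a good selection, and write
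\[
\R^d=\R^n\times\R^n\times\R^{k-n}.
\]
Let $X'\subset X$ and $Y'\subset Y$ be the unions of the boundaries of all
openings. These are compact sets disjoint from the cores. We let the index
$i$ run over the gadgets of $X$, and $j$ over those of $Y$. The embedding
is built in three steps.
\begin{enumerate}
\item Embed $Y$ in the second factor by Lemma~\ref{l:draw} with $R=1$.
Embed each $G_j$ by Lemma~\ref{l:link}(ii), where the second factor plays
the role of $\R^n$, the other two form $\R^k$, and $p=p_j$, $Z=Y'$,
$W=N\times\{0\}$.
\item Choose $R\ge1$ so that all the $G_j$ lie in $[-R,R]^d$, and embed $X$
in the first factor by Lemma~\ref{l:draw} with this $R$. Embed each $G_i$
by Lemma~\ref{l:link}(ii), where now the first factor plays the role of
$\R^n$, and $p=p_i$, $Z=X'$, $W=Y\times\{0\}$.
\item Embed $K_0\subseteq X\times Y$ in $\R^n\times\R^n\times\{0\}$ by the
product of the embeddings of $X$ and $Y$.
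\end{enumerate}
These PL embeddings agree on the cores. It remains to check that the
linking gadgets are pairwise disjoint and that each meets $K_0$ only in its
core. Below, (a), (b), and (c) refer to Lemma~\ref{l:link}(ii).

Consider $G_j$. By (a), its projection to the second factor lies in $C_j$,
which misses $N$. Hence $G_j$ is disjoint from the other linking gadgets of
$Y$, from $X$, and from every torus $\bd\omega\times\bd\psi$ with $\psi$
unselected. If $\psi$ is selected, then $\omega$ is not, \emph{because the
selection is good}. In this case the torus lies in
$N\times Y'\times\{0\}$, and $G_j$ misses it by (c). Finally, $G_j$ meets
$Y$ only in $D_j$, by (b) and since $p_j\notin Y$.

Consider $G_i$. By (a), its projection to the first factor lies in $C_i$,
which misses $[-R,R]^n$. Hence $G_i$ is disjoint from the other linking
gadgets of $X$, from all the $G_j$, and from $Y$. All the tori lie in
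$X'\times Y\times\{0\}$, and $G_i$ misses them by (c). Finally, $G_i$ meets
$X$ only in $D_i$, by (b) and since $p_i\notin X$.

Thus $K$ is PL embedded in $\R^d$. This proves Theorem~\ref{t:red}(ii), and
with it Theorem~\ref{t:main}.\hfill$\Box$

\begin{thebibliography}{dMRST20}

\bibitem[Alk22]{Alkin}
E.~Alkin.
Hardness of almost embedding simplicial complexes in $\R^d$, II.
Preprint, arXiv:2206.13486, 2022.

\bibitem[AMSW21]{AMSW}
S.~Avvakumov, I.~Mabillard, A.~Skopenkov, and U.~Wagner.
Eliminating higher-multiplicity intersections, III. Codimension 2.
\emph{Israel J. Math.}, 245:501--534, 2021. arXiv:1511.03501.

\bibitem[BFZ14]{BFZ}
P.~V.~M. Blagojevi\'c, F.~Frick, and G.~M. Ziegler.
Tverberg plus constraints.
\emph{Bull. London Math. Soc.}, 46:953--967, 2014.

\bibitem[dMRST20]{dMRST}
A.~de Mesmay, Y.~Rieck, E.~Sedgwick, and M.~Tancer.
Embeddability in $\R^3$ is NP-hard.
\emph{J. ACM}, 67, 2020. arXiv:1708.07734.

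\bibitem[FKT94]{FKT}
M.~H. Freedman, V.~S. Krushkal, and P.~Teichner.
Van Kampen's embedding obstruction is incomplete for $2$-complexes in $\R^4$.
\emph{Math. Res. Lett.}, 1:167--176, 1994.

\bibitem[Hat02]{Hat}
A.~Hatcher.
\emph{Algebraic Topology}.
Cambridge University Press, 2002.

\bibitem[Kru00]{Kru}
V.~S. Krushkal.
Embedding obstructions and $4$-dimensional thickenings of $2$-complexes.
\emph{Proc. Amer. Math. Soc.}, 128:3683--3691, 2000.

\bibitem[KS20]{KS}
R.~Karasev and A.~Skopenkov.
Some `converses' to intrinsic linking theorems.
arXiv:2008.02523, 2020.

\bibitem[Mat03]{Mat}
J.~Matou\v{s}ek.
\emph{Using the Borsuk--Ulam Theorem}.
Springer, 2003.

\bibitem[Mil65]{Mil}
J.~Milnor.
\emph{Topology from the Differentiable Viewpoint}.
University Press of Virginia, 1965.

\bibitem[MTW11]{MTW}
J.~Matou\v{s}ek, M.~Tancer, and U.~Wagner.
Hardness of embedding simplicial complexes in $\R^d$.
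\emph{J. Eur. Math. Soc.}, 13:259--295, 2011. arXiv:0807.0336.

\bibitem[SS92]{SS}
J.~Segal and S.~Spie\.z.
Quasi embeddings and embeddings of polyhedra in $\R^m$.
\emph{Topology Appl.}, 45:275--282, 1992.

\bibitem[SSS98]{SSS}
J.~Segal, A.~Skopenkov, and S.~Spie\.z.
Embeddings of polyhedra in $\R^m$ and the deleted product obstruction.
\emph{Topology Appl.}, 85:335--344, 1998.

\bibitem[ST19]{ST}
A.~Skopenkov and M.~Tancer.
Hardness of almost embedding simplicial complexes in $\R^d$.
\emph{Discrete Comput. Geom.}, 61:452--463, 2019. arXiv:1703.06305.

\bibitem[vK32]{vK}
E.~R. van Kampen.
Komplexe in euklidischen R\"aumen.
\emph{Abh. Math. Sem. Univ. Hamburg}, 9:72--78, 1932.

\end{thebibliography}
\end{document}
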